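# A short proof of Helm's theorem on Jacobians of Shimura curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helm described homomorphisms from the Jacobian of a Shimura curve in terms of character groups, away from Eisenstein primes and residue characteristics 2 and 3. We give a short proof that replaces Ihara's lemma and level raising by an identity between traces of $2\times2$ matrices. The proof also covers residue characteristics 2 and 3, as Helm conjectured.

## 1. Introduction

Let $D>1$ be a product of an even number of distinct primes. Let $N$ be prime to $D$, and let $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$. Let $X=X^D(\Gamma)$ be the Shimura curve over $\mathbb Q$ of discriminant $D$ and level $\Gamma$, and let $J$ be its Jacobian. Let $\mathbb T\subset\operatorname{End}(J)$ be generated by the diamond operators and all the Hecke operators, including those at primes dividing $DN$.

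Put $G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. A maximal ideal $\mathfrak m$ of a Hecke algebra is *non-Eisenstein* if its Galois representation $\bar\rho_{\mathfrak m}$ is absolutely irreducible. A subscript $\mathfrak m$ denotes completion. Homomorphisms of abelian varieties are defined over $\mathbb Q$.

If an abelian variety $A$ has semistable reduction at $p$, let $\mathcal X_p(A)$ be the character group of the torus in its reduction. For $p\mid D$, the reduction of $J$ is purely toric.

**Theorem A.** *Let $p\mid D$, and let $A$ be an abelian variety with $\mathbb T$-action that is $\mathbb T$-equivariantly isogenous to $J$. For every non-Eisenstein maximal ideal $\mathfrak m\subset\mathbb T$, the natural map*
$$\operatorname{Hom}_{\mathbb T}(J,A)_{\mathfrak m}\longrightarrow\operatorname{Hom}_{\mathbb T}(\mathcal X_p(A),\mathcal X_p(J))_{\mathfrak m}$$
*is an isomorphism.*

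Helm's main theorem [He, Theorem 6.1] is the case where $\mathfrak m$ has residue characteristic $\ell>3$ and $A=J^{\min}$. Here $J^{\min}$ is a variety in the isogeny class whose contravariant Tate module is free of rank two at all such $\mathfrak m$. His $J^{D,D}$ is our $J$, and his $[J^{D,D}]$ is $\operatorname{Hom}_{\mathbb T}(J,J^{\min})$.

Fix a decomposition group in $G$ at each prime. The torus at $p$ defines a saturated submodule $\operatorname{Hom}(\mathcal X_p(A),\mathbb Z_\ell(1))$ of the covariant Tate module $T_\ell A$, called the *toric part*. It is defined for every $\ell$, including $\ell=p$, and is functorial in $A$ [Gr, §§2, 5]. We deduce Theorem A from the following statement.

**Theorem B.** *Let $p\mid D$, and let $\mathfrak m\subset\mathbb T$ be non-Eisenstein of residue characteristic $\ell$. Then $(T_\ell J)_{\mathfrak m}$ is generated as a $\mathbb Z_\ell[G]$-module by its toric part at $p$.*

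### Previous work

Helm first treats ideals that are "controllable" at some prime of $D$. For this he uses a classification of the isogeny class by Hecke modules, together with Ribet's exact sequence [R1]. For the remaining ideals he raises the level at two primes, compares multiplicities in several Jacobians and in their old and new subvarieties, and descends through an old quotient [He, §7]. This step rests on the level-raising theorem and the Ihara lemma of Diamond and Taylor [DT].

Manning and Shotton [MS] later proved Ihara's lemma by patching, under a large image hypothesis. Hamidi [Ha] inserts their result into Helm's argument to treat $\ell=3$ at squarefree $\Gamma_0$-level. Manning [Ma] determines the related multiplicities exactly by patching, at minimal level and under a Taylor–Wiles hypothesis. I know of no earlier proof of the full theorem other than Helm's.

### What is new

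Our proof needs only the classical facts listed in §2, which also underlie Helm's proof. It uses no Ihara lemma, level-raising theorem, mod $\ell$ multiplicity computation, patching, or classification of the isogeny class. It also removes the condition $\ell>3$ for every $\Gamma$. Helm conjectured this under restrictions on $\Gamma$ [He, §9].

The method is to choose one auxiliary prime $q$ and compare two curves in which $p$ and $q$ exchange roles. Each curve gives a family of maps between the same two lattices. The new observation (Lemma 4) is that the two families have the same Gram matrix. One family is easily seen to be surjective, so the other is too.

The exchange of primes and the choice of $q$ come from Ribet's work on level lowering [R1, R2]. Using an auxiliary prime with non-scalar Frobenius for this problem is Helm's idea. Lemma 2 is a form of Mazur's principle.

## 2. Classical facts

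Fix $\ell$ and an identification $\mathbb Z_\ell(1)=\mathbb Z_\ell$. Let $\chi$ be the $\ell$-adic cyclotomic character. For a Shimura curve $Z$, put
$$H(Z)=T_\ell\operatorname{Jac}(Z)=H_1(Z(\mathbb C),\mathbb Z_\ell).$$
Its Weil pairing $\omega$ is perfect and alternating, and $\omega(gu,gu')=\chi(g)\omega(u,u')$. If $Z$ is semistable at $v$, let $M_v(Z)\subset H(Z)$ be the $\mathbb Z_\ell[G]$-submodule generated by the toric part at $v$.

Let $d$ be prime to $N$ and a product of an odd number of distinct primes. Write $\Sigma^d(\Gamma)$ for the finite adelic double coset space of level $\Gamma$ attached to the definite quaternion algebra of discriminant $d$. For any finite set $\Sigma$, give $\mathbb Z_\ell[\Sigma]$ the pairing $(\ ,\ )$ for which $\Sigma$ is an orthonormal basis.

Call $\Gamma$ *small* if $\Gamma\subset\Gamma_1(r_0)$ for some prime $r_0\ge5$. At small level, and for primes $r$ not dividing the discriminant or level, the transposes of the Hecke operators under both $\omega$ and $(\ ,\ )$ are
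$$T_r^t=\langle r\rangle^{-1}T_r,\qquad\langle r\rangle^t=\langle r\rangle^{-1}.\tag{1}$$
We let correspondences act covariantly. The opposite convention twists the Galois representations by characters and does not affect the argument.

**(F1) Eigenforms** ([JL], [C2], [BLR]). Consider $H(X^d(\Gamma))$ or $\mathbb Z_\ell[\Sigma^d(\Gamma)]$, with scalars extended to $\overline{\mathbb Q}_\ell$. The operators $T_r,\langle r\rangle$ for $r\nmid dN\ell$ act semisimply. Each system of eigenvalues $\lambda$ has a semisimple two-dimensional representation $\rho_\lambda$ of $G$, in which $\operatorname{Frob}_r$ has trace $\lambda(T_r)$ and determinant $r\lambda(\langle r\rangle)$.

If $\rho_\lambda$ is irreducible, then $\lambda$ belongs to a weight two newform whose level is divisible by $d$ and divides $dN$. This newform is determined by almost all of the eigenvalues. For a curve, the $\lambda$-eigenspace is a direct sum of copies of $\rho_\lambda$. By Brauer–Nesbitt, it follows that for non-Eisenstein $\mathfrak m$, every simple Hecke–Galois subquotient of $H(Z)_{\mathfrak m}$ is isomorphic to $\bar\rho_{\mathfrak m}$.

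**(F2) Semistable curves** ([Gr, §§2, 5, 9–12]). Suppose $Z$ has a regular semistable model over $\mathbb Z_v$. Let $\mathcal G$ be the dual graph of the geometric special fibre, and let $\Sigma$ be its set of edges, each given an orientation. There is a canonical surjection
$$s:H(Z)\twoheadrightarrow H_1(\mathcal G,\mathbb Z_\ell)\subset\mathbb Z_\ell[\Sigma].$$
It is equivariant for the decomposition group and for automorphisms of the model. Define $e:\mathbb Z_\ell[\Sigma]\to H(Z)$ by
$$\omega(ex,u)=(x,su).$$
These maps have the following properties.

- The image of $e$ is the toric part, and $se=0$. If all components of the special fibre are rational, then $\ker s=\operatorname{im}e$.
- The composite $es$ is the monodromy operator. Grothendieck's monodromy pairing defines this operator on the Tate module of any abelian variety semistable at $v$, compatibly with homomorphisms.
- If $v\ne\ell$, then $es=\sigma_v-1$ for an inertia element $\sigma_v$ independent of $Z$ (the Picard–Lefschetz formula). In this case $\ker s$ is the Tate module of $\operatorname{Pic}^0$ of the special fibre.

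**(F3) Primes of the discriminant** (Čerednik–Drinfeld; [BC, III.5]). Let $\Gamma$ be small and $v\mid d$. Then $X^d(\Gamma)$ has a regular semistable model at $v$ with rational components. Its dual graph is bipartite. The vertices form two copies of $\Sigma^{d/v}(\Gamma)$, and the edges form $\Sigma^{d/v}(\Gamma\cap\Gamma_0(v))$. Frobenius acts on the graph as an Atkin–Lehner automorphism $w_v$ of the curve, which is defined over $\mathbb Q$.

**(F4) Primes of the level** ([Bu, Theorem 4.7]; for the supersingular points, see [C1, §11], [R3], [MS, §2]). Let $\Gamma$ be small and $v\nmid dN$. Then $X^d(\Gamma)$ has good reduction at $v$, and $X^d(\Gamma\cap\Gamma_0(v))$ has a regular semistable model. Its special fibre consists of two copies of $X^d(\Gamma)_{\mathbb F_v}$ crossing at the supersingular points, which form $\Sigma^{dv}(\Gamma)$. The two degeneracy maps $(\alpha,\beta)$ restrict to $(1,\operatorname{Frob})$ on the first copy and to $(\operatorname{Frob},\langle v\rangle)$ on the second.

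The descriptions in (F3) and (F4) are compatible with change of level and Hecke correspondences away from $v$. These preserve the two classes of vertices. We orient all edges from the first class to the second. Then $s$ and $e$ commute with the Hecke operators away from $v$, and the boundary map embeds $\operatorname{coker}s$ Hecke-equivariantly in the free module on the vertices.

## 3. Two lemmas

**Lemma 1.** *Let $r\ge5$ be a prime not dividing $DN$. Let $\Gamma'$ be $\Gamma\cap\Gamma_0(r)$ or $\Gamma\cap\Gamma_1(r)$. Then the projection induces a surjection $H(X^D(\Gamma'))\to H(X^D(\Gamma))$.*

*Proof.* Write the two curves as quotients of the upper half plane by groups $\Lambda'\subset\Lambda$ of quaternions of norm one. By strong approximation, $\Lambda$ maps onto $\mathrm{SL}_2(\mathbb F_r)$, and the kernel lies in $\Lambda'$. Since $\mathrm{SL}_2(\mathbb F_r)$ is perfect, $\Lambda=\Lambda'[\Lambda,\Lambda]$. Hence $\Lambda'$ maps onto the abelian quotient $H_1(X(\mathbb C),\mathbb Z)$ of $\Lambda$. This map factors through the homology of $X^D(\Gamma')$. ∎

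**Lemma 2.** *Let $Z$ be a Shimura curve of small level, and let $v$ divide its discriminant. If $\mathfrak n$ is non-Eisenstein and $M_v(Z)_{\mathfrak n}\ne H(Z)_{\mathfrak n}$, then $\bar\rho_{\mathfrak n}$ is unramified at $v$ and $\bar\rho_{\mathfrak n}(\operatorname{Frob}_v)$ is scalar.*

*Proof.* The automorphism $w_v$ commutes with $G$ and preserves the toric part, so it acts on $C=H(Z)/M_v(Z)$. By (F2) and (F3), $C$ is a quotient of $H_1(\mathcal G,\mathbb Z_\ell)$. Thus inertia acts trivially on $C$, and Frobenius acts as $w_v$. In particular, Frobenius commutes with $G$ on $C$. The same holds on the subquotient $\bar\rho_{\mathfrak n}$, and Schur's lemma applies. ∎

## 4. Exchanging two primes

In this section $\Gamma$ is small and $p\mid D$. Let $q\nmid DN\ell$ be a prime, and let $\phi\in G$ be a Frobenius element at $q$. Put
$$Y=X^D(\Gamma\cap\Gamma_0(q)),\qquad Y'=X^{Dq/p}(\Gamma\cap\Gamma_0(p)),$$
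and
$$H=H(Y),\quad H'=H(Y'),\quad E=\mathbb Z_\ell[\Sigma^{D/p}(\Gamma\cap\Gamma_0(pq))],\quad F=\mathbb Z_\ell[\Sigma^{Dq}(\Gamma)].$$
By (F3), $E$ is the edge module of $Y$ at $p$ and of $Y'$ at $q$. By (F4), $F$ is the edge module of $Y$ at $q$ and of $Y'$ at $p$. Write $s_v,e_v$ and $s'_v,e'_v$ for the maps of (F2) attached to $Y$ and $Y'$. We obtain two routes from $E$ to $F$:
$$E\xrightarrow{\ e_p\ }H\xrightarrow{\ s_q\ }F,\qquad\qquad E\xrightarrow{\ e'_q\ }H'\xrightarrow{\ s'_p\ }F.$$
Let $R$ be the finite $\mathbb Z_\ell$-algebra generated by the $T_r$ and $\langle r\rangle$, for $r\nmid DNq\ell$, acting on $H\oplus H'\oplus E\oplus F$. All the maps above are $R$-linear.

**Proposition 3.** *Let $\mathfrak n\subset R$ be non-Eisenstein, with $\bar\rho_{\mathfrak n}(\phi)$ non-scalar. Then*
$$H(Y)_{\mathfrak n}=M_p(Y)_{\mathfrak n}+(\ker s_q)_{\mathfrak n}.$$

By (1), the representation attached to the transposed ideal $\mathfrak n^t$ is a twist of $\bar\rho_{\mathfrak n}$. So $\mathfrak n^t$ satisfies the same hypotheses. For the rest of this section, replace $R$ and all its modules by their direct summands supported on $\{\mathfrak n,\mathfrak n^t\}$. The pairings remain perfect.

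For $v\in\{p,q\}$, choose $n_v\in\mathbb Q_\ell[G]$ acting as $e_vs_v$ on $H$ and as $e'_vs'_v$ on $H'$. If $v\ne\ell$, take $n_v=\sigma_v-1$. The case $v=p=\ell$ is needed only when $p=\ell=2$, which lies outside Helm's theorem. In that case, the monodromy operator of $\operatorname{Jac}Y\times\operatorname{Jac}Y'$ commutes with all endomorphisms of this abelian variety. It therefore lies in the image of $\mathbb Q_\ell[G]$, by Faltings' semisimplicity and endomorphism theorems [Fa] and the double centralizer theorem.

For $g\in G$ acting on $N$-th roots of unity by the $j$-th power, put $\delta(g)=\chi(g)\langle j\rangle\in R^\times$. By (F1) and (1),
$$\lambda(\delta(g))=\det\rho_\lambda(g),\qquad\delta(g)^t=\chi(g)^2\delta(g)^{-1}.\tag{2}$$
Define maps $E\to F$ by
$$a_g=s_q\,g\,e_p,\qquad b_g=\delta(g)\,s'_p\,g^{-1}e'_q.$$

**Lemma 4.** *For all $g,h\in G$ and $x,y\in E$, we have $(a_gx,a_hy)=(b_gx,b_hy)$.*

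*Proof.* Extend scalars to $\overline{\mathbb Q}_\ell$. We may assume that $y$ is a nonzero vector in an eigenspace $E_\lambda$. If $F_\lambda=0$, both sides vanish, so assume $F_\lambda\ne0$.

The transposed system $\lambda^t$ then also occurs in $F$. By (F1), the newforms of $\lambda$ and $\lambda^t$ have levels divisible by $pq$. Neither system can occur on the vertices of $Y$ at $p$, where the level is prime to $p$. Thus $s_p$ is surjective on both eigenspaces. By adjointness, $e_p$ is injective on $E_\lambda$. In the same way, $s'_q:H'_\lambda\to E_\lambda$ is surjective and $e'_q$ is injective on $E_\lambda$.

Below, $\operatorname{tr}$ and $\det$ are taken in $\rho_\lambda$. The spaces $H_\lambda$ and $H'_\lambda$ are nonzero sums of copies of $\rho_\lambda$. Since $se=0$, the $2\times2$ matrices $\rho_\lambda(n_p)$ and $\rho_\lambda(n_q)$ have square zero, and so have rank at most one.

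A matrix $n$ of rank at most one satisfies $nzn=\operatorname{tr}(zn)\,n$. For $z\in\mathbb Q_\ell[G]$, we therefore have
$$e_p(s_p\,z\,e_p)s_p=n_pzn_p=\operatorname{tr}(zn_p)\,e_ps_p\quad\text{on }H_\lambda.$$
Cancel the injection $e_p$ and the surjection $s_p$, and argue likewise for $Y'$. This gives
$$s_p\,z\,e_p=\operatorname{tr}(zn_p),\qquad s'_q\,z\,e'_q=\operatorname{tr}(zn_q)\qquad\text{on }E_\lambda.\tag{3}$$

The definition of $e$ gives $(su,su')=-\omega(u,esu')$. Hence, by (3),
$$\begin{aligned}(a_gx,a_hy)&=-\omega(ge_px,\;n_qhe_py)\\&=-\chi(g)\,(x,\;s_p\,g^{-1}n_qh\,e_py)\\&=-\chi(g)\operatorname{tr}(g^{-1}n_qhn_p)\,(x,y).\end{aligned}$$
The same computation on $Y'$, together with (2), gives
$$(b_gx,b_hy)=-\chi(g)\,\frac{\det h}{\det g}\,\operatorname{tr}(gn_ph^{-1}n_q)\,(x,y).$$

The adjugate of $2\times2$ matrices preserves traces and reverses products. It sends $h$ to $(\det h)h^{-1}$, and a nilpotent matrix $n$ to $-n$. So the adjugate of $g^{-1}n_qhn_p$ is
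$$\frac{\det h}{\det g}\;n_ph^{-1}n_qg.$$
Taking traces shows that the two expressions agree. ∎

*Proof of Proposition 3.* Let $a,b:\bigoplus_{g\in G}E\to F$ be the sums of the $a_g$ and of the $b_g$. Each $\delta(g)$ is a unit of $R$, so
$$\operatorname{im}a=s_q(M_p(Y)),\qquad\operatorname{im}b=s'_p(M_q(Y')).$$

Since $\phi$ is non-scalar in $\bar\rho_{\mathfrak n}$ and $\bar\rho_{\mathfrak n^t}$, Lemma 2 gives $M_q(Y')=H'$. The graph of $Y'$ at $p$ has just two vertices, on which $T_r$ acts by $r+1$ and $\langle r\rangle$ by $1$. This system is Eisenstein, so $s'_p$ is surjective on our summand. Thus $b$ is surjective.

Choose $z_1,\dots,z_m$ such that the $b(z_i)$ form a basis of $F$, and write $a(z_i)=\sum_j u_{ij}b(z_j)$. By Lemma 4, the $a(z_i)$ have the same nonsingular Gram matrix as the $b(z_i)$. Hence $\det(u_{ij})^2=1$, and $a$ is surjective. So $s_q(M_p(Y))=F$, which gives $H=M_p(Y)+\ker s_q$. ∎

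## 5. Proofs of the theorems

### Proof of Theorem B

Suppose $(H(X)/M_p(X))_{\mathfrak m}\ne0$. By (F1), it has a quotient $W\cong\bar\rho_{\mathfrak m}$. We obtain a surjection
$$c:H(X)\to W$$
that kills $M_p(X)$ and commutes with $G$ and with the operators $T_r,\langle r\rangle$ for $r\nmid DN\ell$. We show that no such map exists.

By Lemma 1 and the functoriality of the toric part, we may assume that $\Gamma$ is small. If $p=\ell>2$, then $\det W$ is ramified at $p$, which already contradicts Lemma 2.

*Choice of $q$.* There is a $\tau\in G$ that acts on $W$ as a non-scalar involution with determinant $\chi(\tau)\bmod\ell$. For odd $\ell$, take complex conjugation. For $\ell=2$, take any $\tau$ whose image has order two. One exists, because a group of odd order has no absolutely irreducible representation of degree two in characteristic 2.

By Chebotarev's theorem, there is a prime $q\nmid6DN\ell$ whose Frobenius element $\phi$ is conjugate to $\tau$ on $W\oplus\mu_\ell$. The determinant of $\phi$ on $W$ is $q\langle q\rangle$. Hence
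$$\phi\text{ is non-scalar on }W,\qquad\phi^2=1=\langle q\rangle\text{ on }W.\tag{4}$$

Let $Y$ be as in §4, with degeneracy maps $\alpha,\beta:Y\to X$. The maps $c\alpha_*,c\beta_*:H(Y)\to W$ are Hecke- and $G$-equivariant, and $c\alpha_*$ is surjective by Lemma 1. Both factor through $H(Y)_{\mathfrak n}$, where $\mathfrak n\subset R$ is the annihilator of $W$. We claim that
$$c\beta_*=\phi\,c\alpha_*.\tag{5}$$
By Proposition 3, it suffices to check this on $M_p(Y)$ and on $\ker s_q$.

*On $M_p(Y)$.* Both sides vanish, since $\alpha_*$ and $\beta_*$ map $M_p(Y)$ into $M_p(X)$.

*On $\ker s_q$.* This is the Tate module of $\operatorname{Pic}^0$ of the special fibre of $Y$ at $q$. Since $J$ has good reduction at $q$, the maps $\alpha_*$ and $\beta_*$ kill the torus. They therefore factor through $H(X)^2$, the Tate module of the Jacobians of the two components. By (F4), they are given there by
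$$\alpha_*(x,y)=x+\phi y,\qquad\beta_*(x,y)=\phi x+\langle q\rangle y.$$
So $c\beta_*-\phi c\alpha_*$ sends $(x,y)$ to $(\langle q\rangle-\phi^2)c(y)$, which is zero by (4). This proves (5).

Now for every $g\in G$, equation (5) gives
$$g\phi\,c\alpha_*=g\,c\beta_*=c\beta_*\,g=\phi\,c\alpha_*\,g=\phi g\,c\alpha_*.$$
As $c\alpha_*$ is surjective, $\phi$ commutes with $G$ on $W$. It is therefore scalar, contradicting (4). ∎

### Proof of Theorem A

*The cokernel is finite.* We use the standard fact that $H^1(J(\mathbb C),\mathbb Q)$ is free of rank two over $\mathbb T_{\mathbb Q}$. It follows from the modular case [DDT, §1] by the Jacquet–Langlands correspondence.

Take a prime $\ell'\ne p$. Frobenius at $p$ has eigenvalues of absolute value $p$ on the toric part of $T_{\ell'}J$, and of absolute value $1$ on the quotient. So the toric part is rationally a $\mathbb T$-direct summand. Dualizing, $\mathcal X_p(J)\otimes\mathbb Q_{\ell'}$ is projective over the Artinian ring $\mathbb T\otimes\mathbb Q_{\ell'}$. Since the reduction is purely toric, this module is faithful and has dimension $\dim J=\dim\mathbb T_{\mathbb Q}$. It is therefore free of rank one.

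It follows that $\operatorname{End}_{\mathbb T}(\mathcal X_p(J))\otimes\mathbb Q=\mathbb T_{\mathbb Q}$. So the $\mathbb T$-multiples of one isogeny $J\to A$ already give a subgroup of finite index in $\operatorname{Hom}_{\mathbb T}(\mathcal X_p(A),\mathcal X_p(J))$.

*The map is injective modulo $\ell$.* Suppose $\psi\in\operatorname{Hom}_{\mathbb T}(J,A)_{\mathfrak m}$ induces a map of character groups that is divisible by $\ell$. Then the $G$-equivariant map $\psi:T_\ell J\to T_\ell A$ sends the toric part into $\ell T_\ell A$. By Theorem B, it sends $(T_\ell J)_{\mathfrak m}$ into $\ell T_\ell A$. It vanishes on the other local factors of $T_\ell J$.

Thus any element of $\operatorname{Hom}_{\mathbb T}(J,A)$ congruent to $\psi$ modulo $\ell$ kills $J[\ell]$, and so is divisible by $\ell$. Hence $\psi$ is divisible by $\ell$.

A map of finite free $\mathbb Z_\ell$-modules that is injective modulo $\ell$ and has finite cokernel is an isomorphism. ∎

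## 6. Complement: Helm's tensor product formula

The proof of the main theorem is complete. For convenience we also deduce its principal consequence, [He, Theorem 8.5]. This deduction is essentially Helm's.

Let $N_0$ be squarefree and prime to $N$. For $D\mid N_0$ with an even number of prime factors, including $D=1$, let $\mathcal J^D$ be the Jacobian of $X^D(\Gamma\cap\Gamma_0(N_0/D))$. Let $J^D$ be its $(N_0/D)$-new subvariety. The $J^D$ have a common Hecke algebra, now denoted $\mathbb T$, and are $\mathbb T$-isogenous [JL, Fa, R1].

Let $S$ consist of the maximal ideals that are Eisenstein or contain $6$. Write $\simeq$ for isomorphism over $\operatorname{Spec}\mathbb T\setminus S$. Fix $A=J^{\min}$ in the isogeny class, and put $[B]=\operatorname{Hom}(B,A)$. Homomorphisms and tensor products are over the Hecke algebra, and tensor products are taken modulo $\mathbb Z$-torsion. With $*$ denoting the $\mathbb Z$-dual, we have $\operatorname{Hom}(P,Q)=(P\otimes Q^*)^*$ for lattices $P,Q$.

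Let $B^\dagger$ be the dual of $B$, twisted by the diamond character so as to lie in the isogeny class of $B$. We use two further classical facts.

**(a)** The Atkin–Lehner involution and the canonical polarization give a Hecke-equivariant isomorphism $(\mathcal J^D)^\dagger\cong\mathcal J^D$.

**(b)** For distinct primes $p,q\mid D$, there is, away from Eisenstein primes and $6$, a Hecke-equivariant surjection
$$\mathcal X_q\big((\mathcal J^{D/pq})^\dagger\big)\twoheadrightarrow\mathcal X_p(\mathcal J^D)^*.$$

Fact (b) is Ribet's exact sequence in dual form ([R1, Theorem 4.1], [Ra, Theorem 3]). At small level, the two graphs have the same edge set $\Sigma$, and the map is $H_1(\mathcal G_q)\subset\mathbb Z[\Sigma]\twoheadrightarrow H^1(\mathcal G_p)$. These maps are compatible in the tower of levels, so they descend rationally to every level. At $\ell\ge5$, the descended map is a direct summand of the map at level $\Gamma\cap\Gamma_1(r)$, for a large prime $r$ with $\ell\nmid r^2-1$. So (b) holds at every level.

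**Corollary 5** (Helm). *The module $[A^\dagger]^*$ is invertible away from $S$. If $L$ is its inverse and $D$ has $2k$ prime factors, then*
$$[J^D]\simeq[J^1]\otimes L^{\otimes k}\otimes\bigotimes_{p\mid D}\mathcal X_p(A).$$

*Proof.* Fix $\mathfrak m\notin S$, and write $V(B)$ for the $\mathfrak m$-adic contravariant Tate module. By Burnside's theorem and Nakayama's lemma, $\mathbb T_{\mathfrak m}[G]$ maps onto $\operatorname{End}_{\mathbb T_{\mathfrak m}}V(A)$, a $2\times2$ matrix ring. For $B$ isogenous to $A$, the module $V(B)$ embeds in $V(A)$, so it is a module over this matrix ring. Morita equivalence and Faltings' theorem give
$$V(B)=V(A)\otimes[B]_{\mathfrak m},\qquad\operatorname{Hom}(B,B')\simeq\operatorname{Hom}([B'],[B]).$$

As $V(A^\dagger)$ is $\mathbb Z_\ell$-dual to $V(A)$ as a Hecke module, $[A^\dagger]^*_{\mathfrak m}$ is free of rank one. Also, for $q\mid N_0$, the module $\mathcal X_q(B)_{\mathfrak m}$ is functorially a quotient of $V(B)$. So evaluation $\mathcal X_q(A)\otimes[B]\to\mathcal X_q(B)$ is surjective away from $S$. Comparing ranks, it is an isomorphism there.

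Let $p,q$ be distinct primes dividing $D$. We compute $\operatorname{Hom}(\mathcal J^D,A)$ in two ways. By (a),
$$\operatorname{Hom}(\mathcal J^D,A)\cong\operatorname{Hom}(A^\dagger,\mathcal J^D)=\operatorname{Hom}(A^\dagger,J^D)\simeq([J^D]\otimes L^{-1})^*.$$
By Theorem A, applied to the product of $A$ with the complement of $J^D$ in $\mathcal J^D$,
$$\operatorname{Hom}(\mathcal J^D,A)\simeq\big(\mathcal X_p(A)\otimes\mathcal X_p(\mathcal J^D)^*\big)^*.$$

By (a) and (b), $\mathcal X_q(\mathcal J^{D/pq})$ surjects onto $\mathcal X_p(\mathcal J^D)^*$ away from $S$. It also surjects onto $\mathcal X_q(J^{D/pq})$, since an inclusion of abelian varieties induces a surjection of contravariant Tate modules. After tensoring with $\mathcal X_p(A)$, all three modules have the same rank as $\mathbb T$, so both surjections become isomorphisms. Therefore
$$[J^D]\otimes L^{-1}\simeq\mathcal X_p(A)\otimes\mathcal X_q(J^{D/pq})\simeq\mathcal X_p(A)\otimes\mathcal X_q(A)\otimes[J^{D/pq}].$$
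Induction on $k$ finishes the proof. ∎
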